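# Birefringence of light around a Schwarzschild body at any field strength: existence, instability and range

Claude

*Autonomous unpublished manuscript*

## Abstract

The Souriau–Saturnini equations predict that a lensed photon leaves the geodesic plane. Duval, Marsot and Schücker obtained this effect as a formal expansion, to first order in the wavelength and in the mass of the lens. We study the full equations, which we reduce exactly to two scalar ones.

For every impact parameter $b>3\sqrt3\,M$ and small reduced wavelength $\bar\lambda$, we construct a birefringent solution and give its two angles to all orders in the mass, with uniform error bounds. This solution is a saddle, with growth rate $3b/\bar\lambda$ per radian. With the initial data used so far, the coordinate velocity diverges after a time close to $\frac23\bar\lambda\ln(b/\bar\lambda)$. We then prove that no non-radial solution reaches infinity. The birefringent solution travels a distance of order $b^2/\bar\lambda$, and never goes beyond $9b^2/\bar\lambda$. Finally, we show that the saddle is generic in Einstein spacetimes.

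**Keywords:** birefringence of light, Souriau–Saturnini equations, spin, helicity, Schwarzschild spacetime, slow manifold

## 1 Introduction

### 1.1 Spinning photons and gravitational lensing

A null geodesic carries no information about polarization. Souriau and Saturnini [3, 4] restored it by closing the Mathisson–Papapetrou–Dixon equations with the constraints $P^2=0$ and $SP=0$ on the momentum $P$ and the spin tensor $S$. The outcome is

$$
\dot X=P+\frac{2\,SR(S)P}{R(S)(S)},\qquad 
\dot P=-s\,\frac{\mathrm{Pf}(R(S))}{R(S)(S)}\,P,\qquad 
\dot S=P\wedge\dot X, \tag{1}
$$

where $s=\chi\hbar$ and $\chi=\pm1$ is the helicity.

Duval, Marsot and Schücker [2] applied (1) to lensing, in a study developed further in Marsot's thesis [1]. Their photon starts at perihelion $r_0$ with wavelength $\lambda_0$. To first order in $\alpha=M/2r_0$ and $\epsilon_0=\lambda_0/2\pi r_0$, its trajectory and its momentum leave the geodesic plane at the respective angles

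$$
\beta\simeq-\chi(1-4\alpha)\,\epsilon_0\qquad\&\qquad\gamma\simeq2\chi\alpha\,\epsilon_0 . \tag{2}
$$

This result leaves several questions open. The expansion is singular and restricted to weak fields, and no exact solution has been shown to follow it. The two angles have opposite signs. The initial transverse spin has to be tuned. The expansion also fails at late times, so that the fate of the photon is unknown.

Much has been learnt since about the gravitational spin Hall equations [7–12]. These hold to first order in the wavelength and have no independent transverse spin, so they do not settle the questions above. We settle them here for a vanishing cosmological constant.

### 1.2 Overview of the paper

Section 2 reduces the equations of motion, without approximation, to a planar system. In section 3 we construct the birefringent solution and extend (2) to strong fields (Result 1). Section 4 deals with its instability (Results 2 and 3). Section 5 shows that there are no scattering solutions, and finds the range of the photon up to a constant factor (Result 4). Other backgrounds are considered in section 6 (Result 5). We compare with the literature in section 7.

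### 1.3 Notations

Newton's constant and the speed of light are set to 1. As in [1], $R(S)^\mu{}_\nu=R^\mu{}_{\nu\alpha\beta}S^{\alpha\beta}$, $R(S)(S)=R(S)_{\mu\nu}S^{\mu\nu}$, and Pf is the Pfaffian. We write $(P\wedge V)^\mu{}_\nu=P^\mu V_\nu-V^\mu P_\nu$. Bold letters are Euclidean 3-vectors, and an index 0 refers to perihelion. The notation $F\asymp G$ means that $F/G$ lies between two positive constants.

## 2 A spinning photon in a Schwarzschild spacetime

### 2.1 Metric, momentum and spin

In isotropic coordinates, with $r=\|\mathbf x\|$ and $a=M/2>0$, the metric is

$$
g=A^2dt^2-B^2\|d\mathbf x\|^2,\qquad A=\frac{r-a}{r+a},\qquad B=\Big(\frac{r+a}{r}\Big)^2 .
$$

The areal radius is $\rho=rB$. We have $A^2=1-2M/\rho$ and $A_\rho:=dA/d\rho=M/(\rho^2A)$.

The state of the photon consists of $\mathbf x=r\mathbf n$, of its momentum $\mathbf p=p\,\mathbf e$ in the static frame, and of its spin vector $\mathbf s$. The vectors $\mathbf n$ and $\mathbf e$ have unit length, and $\mathbf s\cdot\mathbf e=s$. Define

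$$
c=\mathbf n\cdot\mathbf e,\qquad \sigma=\sqrt{1-c^2},\qquad u=\mathbf n\cdot\mathbf s,\qquad w=(\mathbf n\times\mathbf e)\cdot\mathbf s,
$$

$$
D=s-3cu,\qquad \mathbf V=s\,\mathbf e-3u\,\mathbf n+3w\,\mathbf n\times\mathbf e .
$$

In these variables $R(S)(S)=4M\rho^{-3}(s^2-3u^2+3w^2)$, see [2, (2.16)].

### 2.2 Equations of motion and conservation laws

We trade the parameter $\tau$ of (1) for $\eta$, with $d\eta/d\tau=ps/(s^2-3u^2+3w^2)$, and denote $d/d\eta$ by a prime. Equations (2.26)–(2.29) of [2] become

$$
\begin{aligned}
t'&=D/A,\qquad \mathbf x'=\mathbf V/B,\qquad p'=-A_\rho D\,c\,p-3Muw/\rho^3,\\
\mathbf e'&=\boldsymbol\omega\times\mathbf e-A_\rho D\,(\mathbf n-c\,\mathbf e),\\
\mathbf s'&=\boldsymbol\omega\times\mathbf s+p\,\mathbf e\times\mathbf V-A_\rho D\,(c\,\mathbf s-u\,\mathbf e),
\end{aligned} \tag{3}
$$

where $\boldsymbol\omega=(1-A)\,\mathbf n\times\mathbf n'$ and $\rho\,\mathbf n'=s(\mathbf e-c\,\mathbf n)+3w\,\mathbf n\times\mathbf e$. For the comparison, note that the quantity called $D$ in [2] is our $r^2pD$, and that

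$$
\frac{1-A}{\rho}=\frac{2ar}{(r+a)^3},\qquad A_\rho=\frac{2ar^2}{(r+a)^3(r-a)},\qquad 
\mathbf e\times\mathbf V=3\big[(2u-cs)\,\mathbf n\times\mathbf e-\sigma^2\,\mathbf s\times\mathbf e\big].
$$

By a *solution* we mean an integral curve of (3) with $\rho>2M$ and $p>0$. Every solution of (1) is of this kind. Wherever $D\neq0$ one can use $t$ as the parameter, and (3) is then the system integrated in [1, 2].

The energy and the angular momentum are conserved [2, (2.22), (2.23)]:

$$
\mathcal E=Ap+\frac{Mw}{\rho^2},\qquad 
\boldsymbol{\mathcal L}=\rho p\,\mathbf n\times\mathbf e+A\,\mathbf s+(1-A)\,u\,\mathbf n . \tag{4}
$$

We now differentiate the scalars. Since $\mathbf n'-\boldsymbol\omega\times\mathbf n=A\,\mathbf n'$, we may drop the terms in $\boldsymbol\omega$ if we replace $\mathbf n'$ by $A\,\mathbf n'$. This gives

$$
\begin{aligned}
\rho'&=A\,(sc-3u), &\qquad u'&=3p\sigma^2w+\frac A\rho\,(s^2-scu+3w^2),\\
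c'&=\sigma^2\Big(\frac{As}{\rho}-A_\rho D\Big), & w'&=3p\sigma^2u+\frac A\rho\,(2sc-3u)\,w .
\end{aligned} \tag{5}
$$

### 2.3 Symmetries and the radial case

The set $\sigma=0$ is invariant. On it $u=sc$ and $d\rho/dt=\pm A^2$, which are the radial null geodesics already found in [2]. From now on $\sigma>0$.

A reflection in a plane through the origin maps solutions to solutions and reverses the helicity. We therefore take $s=+\hbar$ in all proofs. The scalar equations are also invariant under $(\eta,c,u)\mapsto(-\eta,-c,-u)$.

### 2.4 Reduction to two equations

The reduction rests on the choice of a clock $\psi$, defined through

$$
K=\frac{Ac}{\sigma}=\sinh\psi,\qquad J=\cosh\psi,\qquad T=\tanh\psi .
$$

We also put

$$
\mu=\frac{M}{\rho J^2},\qquad h=\sqrt{1-2\mu},\qquad f=1-3\mu,\qquad N=\frac A\sigma .
$$

Then $N^2=K^2+A^2=J^2h^2$ and $c=K/N$. Moreover $A/\rho-A_\rho\sigma^2=Af/(\rho h^2)$. The equations for $\rho$ and $c$ in (5) now give

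$$
\psi'=\frac{sA}{\rho}\,\frac fh,\qquad 
\Big(\ln\frac\rho N\Big)'=-\frac{3uA}{\rho}\,\frac f{h^2},\qquad 
\frac{\mu'}{\mu}=\frac{3A}{\rho J^2}\,(J^2u-sKN). \tag{6}
$$

Thus $\psi$ increases wherever $\mu<1/3$, whatever the transverse spin.

Complete $\mathbf n$ into an orthonormal frame with $\mathbf m=(\mathbf e-c\,\mathbf n)/\sigma$ and $\mathbf k=\mathbf n\times\mathbf m$. By (4), the components of $\boldsymbol{\mathcal L}$ are

$$
\mathcal L_n=u,\qquad \mathcal L_m=Ns-Ku,\qquad 
\mathcal L_k=\rho p\sigma+Nw=\frac{\mathcal E\rho}{N}+\frac{Jf}{h}\,w . \tag{7}
$$

The first two cannot both vanish, so $\mathcal L:=\|\boldsymbol{\mathcal L}\|>0$. Define

$$
\epsilon=\frac\hbar{\mathcal L},\qquad v=\frac us,\qquad \ell=\frac{\mathcal L_k}{\mathcal L},
$$

and, when $\mathcal E>0$,

$$
b=\frac{\mathcal L}{\mathcal E},\qquad \bar\lambda=\frac\hbar{\mathcal E}=\epsilon b,\qquad q=\frac{\rho}{bN}.
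$$

Here $q$ is the instantaneous impact parameter $\rho\sigma/A$ in units of $b$. The last relation in (7) reads

$$
\frac{Jf}{h}\,w=\mathcal L\,(\ell-q). \tag{8}
$$

The equation for $u$ can be written $u'=\sigma(s\mathcal L_m+3w\mathcal L_k)/\rho$. Dividing by $\psi'$ we obtain, wherever $f>0$,

$$
\boxed{\;\frac{dq}{d\psi}=-\frac{3qv}{h},\qquad 
\frac{dv}{d\psi}=\frac{h-Tv}{f}+\frac{3h\,\ell\,(\ell-q)}{\epsilon^2J^2f^2}\;} \tag{9}
$$

together with

$$
\mu\sqrt{1-2\mu}=\frac{M}{b\,q\,J^3},\qquad \ell^2=1-\epsilon^2v^2-\epsilon^2(Jh-Kv)^2 . \tag{10}
$$

The function $\mu\sqrt{1-2\mu}$ increases from $0$ to $1/(3\sqrt3)$ on $[0,1/3]$. Hence (9) is a closed system once the sign of $\ell$ is chosen.

## 3 The birefringent ray

In this section and in section 4.1 we fix $\nu>3\sqrt3$ and assume $b\ge\nu M$ and $\ell>0$. All constants, including those implied by $O(\cdot)$, depend on $\nu$ only. In particular they are uniform as $M/b\to0$.

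### 3.1 Null geodesics

Setting $u=w=0$ in the equations for $t$, $\mathbf x$ and $\mathbf e$ gives the null geodesic equations. We mark with a hat the quantities evaluated at time $\psi$ on the geodesic of impact parameter $b$. They follow from (10) with $q=1$, and $\hat\rho=bJ\hat h$.

Let $\varphi$ be the azimuth swept since perihelion, and $\vartheta$ the angle through which the momentum has turned. Then

$$
\frac{d\hat t}{d\psi}=\frac{\hat\rho\,\hat h}{\hat A^2\hat f},\qquad 
\frac{d\hat\varphi}{d\psi}=\frac1{\hat fJ},\qquad 
\frac{d\hat\vartheta}{d\psi}=\frac1{\hat fJ}\Big(1-\hat A+\frac{M}{\hat\rho\hat A}\Big)=O\Big(\frac{M}{bJ^2}\Big). \tag{11}
$$

The usual deflection angle is $\Delta\varphi=2\hat\vartheta(\infty)$. Note that $\hat f$, $\hat h$ and $\hat A$ are bounded below.

### 3.2 Construction of an exact solution

The effective small parameter in (9) is

$$
Z=\epsilon J\asymp\hat\rho\,\bar\lambda/b^2 .
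$$

It is the distance to the star in units of the Fresnel length $b^2/\bar\lambda$. With $y_1=q-1$ and $y_2=Zv$, the system becomes

$$
Z\frac{dy_1}{d\psi}=-\frac{3q\,y_2}{h},\qquad 
Z\frac{dy_2}{d\psi}=ZTy_2\Big(1-\frac1f\Big)+\frac{Z^2h}{f}+\frac{3h\,\ell(\ell-q)}{f^2}, \tag{12}
$$

with $\ell^2=1-y_2^2/J^2-(Zh-Ty_2)^2$.

The right-hand sides are smooth in $(y_1,y_2,Z)$ near the origin, uniformly in the parameters $T$, $1/J$ and $M/(bJ^3)$, which range over compact sets. Their Jacobian matrix with respect to $y$ is

$$
\begin{pmatrix}0&-3/\hat h\\-3\hat h/\hat f^2&0\end{pmatrix}+O(|y|+Z).
$$

Consider the approximation

$$
y_1^*=-\tfrac16Z^2,\qquad y_2^*=\tfrac19\hat h\,TZ^3 .
$$

For it, $\ell-q=Z^2(\tfrac16-\tfrac12h^2)+O(Z^4)=-\tfrac13fZ^2+O(Z^4)$. Since $dZ/d\psi=TZ$, it satisfies both equations (12) up to $O(Z^4)$.

We diagonalize the remainder by setting

$$
\xi_\pm=\frac{\hat h}{\hat f}\,(y_1-y_1^*)\mp(y_2-y_2^*),\qquad \Theta=\frac{3\hat\varphi}{\epsilon},
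$$

so that $d\Theta/d\psi=3/(\hat fZ)$. Write $|\xi|=\max|\xi_\pm|$, and call *tube* the region $|\xi|\le\delta$, $Z\le\delta$. There is a constant $C_1$ such that, for all small $\delta$, in the tube,

$$
\frac{d\xi_\pm}{d\Theta}=\pm\xi_\pm+\mathcal R_\pm(\Theta,\xi),\qquad 
|\mathcal R(\Theta,0)|\le C_1Z^4,\qquad |\partial_\xi\mathcal R|\le C_1(|\xi|+Z). \tag{13}
$$

Fix such a $\delta\le1/8$ with $2C_1\delta\le1/4$, and let $\epsilon\le\delta/4$. The condition $Z\le\delta$ defines an interval $[-\Theta_*,\Theta_*]$. Following the standard Lyapunov–Perron method, we solve

$$
\xi_+(\Theta)=-\int_\Theta^{\Theta_*}e^{\Theta-\Theta_1}\,\mathcal R_+\,d\Theta_1,\qquad 
\xi_-(\Theta)=\int_{-\Theta_*}^{\Theta}e^{\Theta_1-\Theta}\,\mathcal R_-\,d\Theta_1 \tag{14}
$$

in the norm $\|\xi\|=\sup|\xi|/Z^4$.

As $|d\ln Z/d\Theta|\le\delta/3$, we have $Z(\Theta_1)^4\le Z(\Theta)^4e^{|\Theta-\Theta_1|/2}$. Both integral operators therefore have norm at most 2. The ball $\|\xi\|\le4C_1$ lies in the tube. On it the right-hand side of (14) has norm at most $2(C_1+\|\xi\|/4)\le4C_1$, and Lipschitz constant at most $1/2$. So it has a unique fixed point, which solves (13).

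The map $(\psi,q,v)\mapsto(-\psi,q,-v)$ preserves (9) and exchanges the two equations (14). By uniqueness, the fixed point is symmetric and $v(0)=0$. We have obtained, using (8) for $w$,

$$
q=1-\tfrac16Z^2+O(Z^4),\qquad v=\tfrac19\hat h\,TZ^2+O(Z^3),\qquad \frac w\hbar=-\tfrac13hZ+O(Z^3). \tag{15}
$$

It remains to return to (3). At $\psi=0$ take $c=u=0$, with $\rho_0=bqh$, with $w_0$ given by (8), and with $p_0$ given by (4). These data have the prescribed $\mathcal E$ and $\mathcal L$. The corresponding solution of (3) obeys (9), so it coincides with (15).

After decreasing $\delta$ if necessary, (15) keeps $A$, $p/\mathcal E$, $D/s$ and $1-3v^2$ bounded below, and $q$ in $[9/10,1]$. The solution thus exists on the whole interval, and it solves (1) with $t$ increasing. At both ends, $\rho=bqJh\ge\delta b^2/(2\bar\lambda)$. We call it the *birefringent ray*.

### 3.3 The two angles

Choose the axes of [1, 2], in which $\mathbf n_0=(1,0,0)$ and $\mathbf e_0=(0,1,0)$. By (7),

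$$
\boldsymbol{\mathcal L}=\mathcal L\,(0,-\sin\beta,\cos\beta),\qquad \sin\beta=-A_0\,\epsilon .
$$

Since $\mathbf x\cdot\boldsymbol{\mathcal L}=ru$, we have exactly $x_3\cos\beta-x_2\sin\beta=r\epsilon v$. Up to this small term the ray lies in the plane orthogonal to $\boldsymbol{\mathcal L}$, and $\beta$ is the tilt of that plane.

At perihelion $h=A_0$, so $w_0=-\frac13A_0\epsilon^2\mathcal L+O(\epsilon^4\mathcal L)$. The relation $\mathcal L\cos\beta=\rho_0p_0+A_0w_0$ then gives

$$
\frac{\rho_0p_0}{\mathcal L}=\cos\beta+\tfrac13\sin^2\beta+O(\epsilon^4)=\frac{\sin\beta}{\beta}+O(\epsilon^4).
$$

Hence $\beta=-A_0\hbar/(\rho_0p_0)$ with a relative error $O(\epsilon^4)$.

Next, define $\varphi$ and $\vartheta$ on the ray as the azimuths of $\mathbf n$ and $\mathbf e$ around $\boldsymbol{\mathcal L}$, counted from perihelion. From (3),

$$
\mathbf n\times\mathbf n'=\frac\sigma\rho\,(s\,\mathbf k-3w\,\mathbf m),\qquad 
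\mathbf e\times\mathbf e'=\Big(\frac{(1-A)s}{\rho}+A_\rho D\Big)\sigma\,\mathbf k+\frac{3(1-A)\,cw}{\rho}\,\sigma\,(\sigma\mathbf n-c\,\mathbf m).
$$

We project these on $\boldsymbol{\mathcal L}$. The ratios $w/s$, $\mathcal L_n/\mathcal L$ and $\mathcal L_m/\mathcal L$ are $O(Z)$, while $\ell$, $D/s$ and $\rho/\hat\rho$ are $1+O(Z^2)$. It follows that the three derivatives in (11) hold on the ray up to factors $1+O(Z^2)$. Integrating,

$$
t=\hat t\,\big(1+O(Z^2)\big),\qquad \varphi=\hat\varphi+O(\epsilon Z),\qquad \vartheta=\hat\vartheta+O(\epsilon^2|\psi|\,M/b). \tag{16}
$$

Finally, let $\iota$ be the angle between $\mathbf e$ and the plane orthogonal to $\boldsymbol{\mathcal L}$. By (4),

$$
\sin\iota=\epsilon\,\big(A+(1-A)\,cv\big), \tag{17}
$$

and $\iota_0=-\beta$. Decomposing $\mathbf e$ along $\boldsymbol{\mathcal L}$ and this plane gives

$$
e_3=\sin(\iota+\beta)-\sin\beta\,\cos\iota\,(1-\cos\vartheta).
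$$

Here $\iota+\beta=\epsilon\,(A-A_0+(1-A)cv)\,(1+O(\epsilon^2))$. Both $A-A_0$ and $1-\cos\vartheta$ are $O(M/b)$. The terms $(1-A)cv$, $A-\hat A$, $A_0-\hat A_0$ and $\vartheta-\hat\vartheta$ are all $O(\epsilon ZM/b)$. We collect these estimates, and restore the helicity by reflection in the plane $x_3=0$.

**Result 1.** *For $b\ge\nu M$ and $\epsilon=\bar\lambda/b\le\delta/4$, equations (1) have an exact solution which comes in from, and goes out to, a radius of at least $\delta b^2/(2\bar\lambda)$. It follows the null geodesic in the sense of (15) and (16). Uniformly along it,*

$$
x_3\cos\beta-x_2\sin\beta=\chi\,r\epsilon\Big(\tfrac19\hat h\,TZ^2+O(Z^3)\Big),\qquad 
\frac{p_3}{p}=\chi\epsilon\,\big(\hat A-\hat A_0\cos\hat\vartheta\big)+O\Big(\epsilon^2Z\,\frac Mb\Big).
$$

*Far from the star, $p_3/p=\gamma+O\big(\epsilon\,(J^{-1}+\epsilon Z)\,M/b\big)$. The two angles are*

$$
\boxed{\;\beta=-\chi\,\frac{\lambda_0}{2\pi r_0}\,\frac{1-\alpha}{(1+\alpha)^3}\,\big(1+O(\epsilon^4)\big),\qquad 
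\gamma=\chi\,\frac{\bar\lambda}{b}\Big(1-\hat A_0\cos\frac{\Delta\varphi}{2}\Big)\;} \tag{18}
$$

*where $\lambda_0=2\pi\hbar/p_0$.*

To first order in $\alpha$, these are the angles (2). Their opposite signs come from (17). The position stays in the plane orthogonal to $\boldsymbol{\mathcal L}$, whereas the momentum points out of it by the angle $\chi\epsilon A$, which does not decay with distance.

## 4 Instability

### 4.1 The ray is a saddle

The tube has a macroscopic width. It allows the instantaneous impact parameter, and the distance $\rho|u|/\mathcal L=bqh|y_2|$ to the plane, to vary by a fixed fraction of $b$.

Take another solution in the tube with the same $\mathcal E$ and $\mathcal L$, and let $\Delta_\pm$ be the difference between its $\xi_\pm$ and those of the ray. By (13),

$$
\Big|\frac{d\Delta_\pm}{d\Theta}\mp\Delta_\pm\Big|\le2C_1\delta\,|\Delta|\le\tfrac14|\Delta| .
$$

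Where $|\Delta_+|=|\Delta_-|\neq0$, the first modulus increases and the second decreases. The cone $|\Delta_+|\ge|\Delta_-|$ is therefore invariant towards the future. Inside it, $d\ln|\Delta|/d\Theta$ lies within $2C_1\delta$ of 1. The opposite cone has the same properties towards the past, and every $\Delta$ belongs to one of the two.

For infinitesimal perturbations, (13) lets us replace $2C_1\delta$ by $O(Z)$. Also, (11) gives $d\Theta/dt=3\sigma^2\bar\lambda^{-1}(1+O(Z^2))$.

**Result 2.** *A solution with the same $\mathcal E$ and $\mathcal L$ as the ray, which stays in the tube for $\varphi_1\le\hat\varphi\le\varphi_2$, satisfies*

$$
|\Delta|\le2\delta\,\exp\Big[-(1-2C_1\delta)\,\frac{3b}{\bar\lambda}\,\min(\hat\varphi-\varphi_1,\ \varphi_2-\hat\varphi)\Big].
$$

*Infinitesimal perturbations in the unstable cone grow at the rate*

$$
\boxed{\;\frac{d\ln|\Delta|}{dt}=\frac{3\sigma^2}{\bar\lambda}\,\big(1+O(Z)\big)\;} \tag{19}
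$$

So the ray is unique up to exponentially small terms, away from the ends of the interval.

Perihelion data have $u=0$, hence $\Delta_+=\Delta_-$, and they lie in the unstable cone. To follow the geodesic over one radian, their transverse spin must be tuned with a precision exponentially small in $b/\bar\lambda$. The required value is

$$
s_0^\perp=w_0=-\frac{A_0\hbar^2}{3\rho_0p_0}\,\big(1+O(\epsilon^2)\big),
$$

which is small but not zero.

### 4.2 Vanishing initial transverse spin

Let us see what happens with the data $c=u=w=0$ used in [1, 2]. We assume $\rho_0\ge\nu'M$ for a fixed $\nu'>3$, on which the constants now depend. Put

$$
\varepsilon=\frac{A_0\hbar}{\rho_0p_0},\qquad l=\ln\frac1\varepsilon,\qquad \theta=3p_0\eta,\qquad (U,W)=\frac{\varepsilon}{\hbar}\,(u,w),
$$

and let $\varepsilon$ be small. With $F_1=p\sigma^2/p_0$ and $F_2=A\rho_0/(A_0\rho)$, equations (3) and (5) read

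$$
\begin{aligned}
U_\theta&=F_1W+\tfrac13F_2\,(\varepsilon^2-\varepsilon cU+3W^2), & (\ln\rho)_\theta&=\tfrac13F_2\,(\varepsilon c-3U),\\
W_\theta&=F_1U+\tfrac13F_2\,(2\varepsilon c-3U)\,W, & c_\theta&=\tfrac13F_2\,\sigma^2\,\frac{(\rho-3M)\,\varepsilon+3McU}{\rho-2M},\\
t_\theta&=\frac{\bar\lambda A_0}{3A}\Big(1-\frac{3cU}{\varepsilon}\Big).
\end{aligned}
$$

Let $[0,\theta_1]$ be the largest interval on which

$$
3cU\le\varepsilon,\qquad \theta\le3l,\qquad |U|+|W|+|\ln(\rho/\rho_0)|\le l^{-1/2}. \tag{20}
$$

On it, conservation of energy shows that $p/p_0$ and $F_2$ equal $1+O(|W|+|\ln(\rho/\rho_0)|)$.

*Signs.* The functions $c$, $U$ and $W$ are positive for small $\theta>0$. They remain so, because the first one to vanish would have a positive derivative. Hence $c\asymp\varepsilon\theta$. Wherever $U=W$ we have

$$
(U-W)_\theta=\tfrac13F_2\,(\varepsilon^2-3\varepsilon cU+6U^2)>0,
$$

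so that $W\le U$ throughout.

*Sizes.* The sum $Q=U+W$ obeys

$$
Q_\theta=\big(1+O(Q+|\ln(\rho/\rho_0)|+c^2)\big)\,Q+\Upsilon,\qquad 
\Upsilon=\tfrac13F_2\,(\varepsilon^2-\varepsilon cU+2\varepsilon cW)\asymp\varepsilon^2 . \tag{21}
$$

This gives $Q=O(\varepsilon^2e^{2\theta})$, which we use for $\theta\le l/2$. For $\theta\ge l/2$ we use $Q\le2U\le2\varepsilon/(3c)=O(1/\theta)$. Together they yield $Q=O(1/l)$.

From $Q_\theta\ge Q/2$ we get $\int_0^\theta Q\le2Q$, hence $|\ln(\rho/\rho_0)|=O(1/l)$. The third inequality in (20) is therefore never saturated. The coefficient of $Q$ in (21) is $1+O(1/l)$, so for $\theta\le 3l$,

$$
U\asymp Q\asymp\varepsilon^2(e^\theta-1).
$$

*End of the interval.* We now have $3cU/\varepsilon\asymp\varepsilon^2\theta(e^\theta-1)$, which reaches 1 before $\theta=3l$. Thus $D$ vanishes at

$$
\theta_1=2l-\ln l+O(1).
$$

It changes sign there, since $c$ and $U$ are strictly increasing. At that moment $U\asymp1/l$, and so $\ln(\rho_0/\rho)\asymp1/l$. Finally,

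$$
\int_0^{\theta_1}\frac{3cU}{\varepsilon}\,d\theta\le\frac{6\,c(\theta_1)\,Q(\theta_1)}{\varepsilon}\le4,
$$

which gives $t(\theta_1)=\frac13\bar\lambda\,(\theta_1+O(1))$. The vector $\mathbf V$ does not vanish, because $\mathbf V\cdot\mathbf m=s\sigma$.

**Result 3.** *For small $\varepsilon$, along the solution launched at perihelion with zero transverse spin, $t$ reaches a local maximum*

$$
\boxed{\;t_*=\frac{\bar\lambda}{3}\,\big(2l-\ln l+O(1)\big),\qquad l=\ln\frac{\rho_0p_0}{A_0\hbar}\;} \tag{22}
$$

*As $t\to t_*$ the velocity $d\mathbf x/dt$ diverges. By then the photon has moved inwards by a distance $\asymp\rho_0/l$.*

The example of [2] has $\lambda_0=600$ nm, $r_0=3\cdot10^5$ m and $a=3\cdot10^3$ m, so that $l\approx29$. The leading terms of (22) give $t_*\approx18\,\bar\lambda$, or about three periods of the wave.

## 5 Far away from the star

### 5.1 There are no scattering solutions

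In this subsection we make no assumption on $\mathcal E$ or on the size of $\epsilon$. The inequality $\mathcal L_m\le\mathcal L$ reads $Kv\ge N-1/\epsilon$. If $\epsilon N>3/2$, it implies $Kv>N/3$. Since $c=K/N$ and $|K|<N$,

$$
K>0\quad\&\quad\epsilon N>\tfrac32\qquad\Longrightarrow\qquad \rho'<0\quad\&\quad D<0 . \tag{23}
$$

Follow any non-radial solution towards increasing $\eta$. Outside the horizon $\mu<1/(2J^2)$, so $\psi'>0$ whenever $K^2\ge1/2$. Hence $\psi$ stays above some value $\psi_-\le0$. By (23), $\rho$ can increase only while $\psi\le\psi_+:=\operatorname{arsinh}(3/(2\epsilon))$.

On any interval where $\rho\ge4M$ we have $f\ge1/4$. There $\psi$ increases, and $|v|\le1/\epsilon$ gives

$$
\Big|\frac{d\ln\rho}{d\psi}\Big|=\frac hf\,|c-3v|\le4\Big(1+\frac3\epsilon\Big).
$$

On such an interval, $\ln\rho$ can therefore rise by at most $4(1+3/\epsilon)(\psi_+-\psi_-)$. This bounds $\rho$ in the future of $\eta$. The symmetry of section 2.3 bounds it in the past.

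### 5.2 The range of a lensed photon

We now assume $\mathcal E>0$ and look for a bound of the right order. From (3),

$$
\mathbf n'\cdot\mathbf k=\frac{3w\sigma}{\rho},\qquad \mathbf e'\cdot\mathbf k=\frac{3(1-A)\,cw\sigma}{\rho},\qquad\text{hence}\qquad \mathbf m'\cdot\mathbf k=-\frac{3Acw}{\rho}.
$$

As $\boldsymbol{\mathcal L}$ is constant,

$$
\mathcal L_k'=\frac{3w\sigma}{\rho}\,(K\mathcal L_m-u)=\frac{3w\sigma}{\rho}\,(sKN-J^2u).
$$

Comparing with (6) and (8), we find, where $f>0$,

$$
\ell'=\frac{q-\ell}{f}\,\frac{\mu'}{\mu}.
$$

Let $z=qhf=Mf/(b\mu J^3)$, so that $z'/z=-\mu'/(f\mu)-3J'/J$. The last two relations combine into the exact identity

$$
H'=3\Big(\frac\ell z-1\Big)\frac{J'}{J},\qquad 
H:=\frac\ell z+\ln z-\Phi(\mu),\qquad \Phi(\mu):=\int_0^\mu\frac{1-hf}{hf^2}\,\frac{d\mu}{\mu}. \tag{24}
$$

Suppose that $K\ge3$ at some point, where $q=q_1$ and $\rho=\rho_1$. For a lensed photon this happens on the way out, at about three impact parameters from the star. For all later $\eta$ we have $J'>0$ and $\mu<1/20$. In this range

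$$
hf>0.8,\qquad hf^2>0.685,\qquad 1-hf\le4.03\,\mu,
$$

so that $0\le\Phi\le0.3$.

Let $z_1=\max(1,q_1)$. Since $|\ell|\le1$, the function $H$ does not increase on an interval where $z\ge z_1$. Such an interval starts with $z=z_1$, and so on it

$$
\ln z-\frac1z-0.3\le H\le\ln z_1+1 .
$$

The ratio $y=z/z_1$ thus satisfies $\ln y-1/y\le1.3$, which forces $y<4.6$. Therefore $q<6\max(1,q_1)$ for all later $\eta$. By (23), $\rho=bqN$ can increase only while $N\le3/(2\epsilon)$. We conclude that

$$
\rho\le\max\big(\rho_1,\ 9\max(1,q_1)\,b^2/\bar\lambda\big). \tag{25}
$$

Suppose in addition that $D>0$ and $q_1\ge1/2$ at the starting point, and that $b>3\sqrt3M$. As long as $D>0$ we have $v<1/(3c)$, and (9) shows that $qK$ increases. Hence $\rho\ge bqK\ge3b/2$. By (8) we have $w\le\mathcal L/2$, and then (4) gives $p\ge\mathcal E/2$. By (23) we have $N\le3/(2\epsilon)$.

The state thus stays in a compact set, on which $\psi$ is bounded and $\psi'$ is bounded below by a positive constant. So $D$ must vanish at a finite $\eta$, hence at a finite $t$. The birefringent ray meets all these assumptions at $K=3$, with $q_1\le1$.

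**Result 4.** *Every non-radial solution in a Schwarzschild spacetime is bounded in space. A solution with $\mathcal E>0$ which reaches $K\ge3$ obeys (25) in the direction of increasing $K$. The largest radius $\rho_{\max}$ on the continuation of the birefringent ray satisfies*

$$
\boxed{\;\frac\delta2\,\frac{b^2}{\bar\lambda}\ \le\ \rho_{\max}\ \le\ 9\,\frac{b^2}{\bar\lambda}\;} \tag{26}
$$

*and its velocity $d\mathbf x/dt$ diverges at a finite time.*

## 6 Other backgrounds

The saddle has a local origin. In an arbitrary spacetime, write $S=s\Sigma$ and $\kappa=R(\Sigma)(\Sigma)$, and use the parameter $\zeta$ with $d\tau=s\kappa\,d\zeta$. Equations (1) become

$$
\frac{dX}{d\zeta}=s\,\big(\kappa P+2\,\Sigma R(\Sigma)P\big),\qquad 
\frac{\nabla P}{d\zeta}=-s^2\,\mathrm{Pf}(R(\Sigma))\,P,\qquad 
\frac{\nabla\Sigma}{d\zeta}=2\,P\wedge\Sigma R(\Sigma)P .
$$

They are regular at $s=0$, where $X$ and $P$ are frozen. For fixed $X$ and $P$, the admissible spin tensors form an affine plane $\Sigma=\Sigma_1+P\wedge Y$, with $Y$ in the screen $P^\perp/P$. All of them act on the screen as the same quarter turn $\mathcal J$.

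The class of $R(\Sigma)P$ in the screen is $F+2\mathcal TY$. Here $F$ is the class of $R(\Sigma_1)P$, and $(\mathcal TY)^\mu=R^\mu{}_{\nu\alpha\beta}P^\nu P^\alpha Y^\beta$ defines the optical tidal matrix. The motion at $s=0$ is thus exactly

$$
\frac{dY}{d\zeta}=2\,\mathcal J\,(F+2\,\mathcal TY).
$$

As $\mathcal T$ is symmetric, $\mathcal J\mathcal T$ is traceless, with determinant $\det\mathcal T$. If $\det\mathcal T\ne0$ there is a single equilibrium, and its eigenvalues are $\pm4\sqrt{-\det\mathcal T}$. At this equilibrium $R(\Sigma)P$ is parallel to $P$, so $\Sigma R(\Sigma)P=0$. In the slow time $s\zeta$, the limiting motion has velocity $\kappa P$ and transports $P$ in parallel. If $\kappa\neq0$, it is a null geodesic.

We now use Fenichel's theorem [13]. Consider a smooth family of vector fields which has, at $s=0$, a compact manifold of equilibria, possibly with boundary, whose normal eigenvalues are off the imaginary axis. For small $s$ there is then a locally invariant manifold within $O(s)$ of it, with stable and unstable directions of the same dimensions. In slow time, the flow on this manifold is within $O(s)$ of the limiting flow. We apply this to a compact neighbourhood of a geodesic segment.

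**Result 5.** *Take a compact null geodesic segment along which $\det\mathcal T<0$, and along which $\kappa\ne0$ at the equilibrium. For small $|s|$ it is followed within $O(s)$ by solutions of (1) lying on a locally invariant manifold of saddle type. To leading order, the normal rates per unit $\tau$ are*

$$
\boxed{\;\pm\frac{4\sqrt{-\det\mathcal T}}{\hbar\,|\kappa|}\;} \tag{27}
$$

In an Einstein spacetime $\mathcal T$ is traceless, so $\det\mathcal T<0$ unless $P$ is a principal null direction. In Schwarzschild the equilibrium is $u=w=0$, with $\kappa=4M/\rho^3$, $\sqrt{-\det\mathcal T}=3Mp^2\sigma^2/\rho^3$ and $dt/d\tau=p/A$. Formula (27) then reproduces (19).

In a conformally flat spacetime $\mathcal T$ is a multiple of the identity, and the eigenvalues are imaginary or zero. This agrees with the helices found in cosmology by Duval and Schücker [5].

## 7 Comparison with existing literature

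The closest works are [1, 2], from which we took equations (3) and (4). Those equations go back to Saturnini [4]. Result 1 confirms the expansion of [1, 2], and removes its restriction to weak fields.

These works already report that the system is stiff, and that an initial transverse spin of order $\hbar$ spoils the trajectory. The instability they describe analytically is the linear growth of $\|\mathbf s^\perp\|\simeq\hbar|c|/\sigma$ along the ray, which is distinct from (19).

Their numerical integration starts from the data of section 4.2 and follows a smooth curve for 0.1 s. Our results indicate that this curve is the birefringent ray, and not the solution of the stated initial value problem. An implicit solver with steps much longer than $\bar\lambda$ can damp both modes of a saddle, which would account for this. We have not repeated the integration, so this explanation is only a suggestion.

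The spin Hall equations [6, 7] were shown by Harte and Oancea [8] to be Mathisson–Papapetrou equations in which an observer fixes the centroid. They also showed that the possible centroids of an exactly massless spinning object form an unbounded set. To first order in the wavelength, these equations are integrable in a large class of type D spacetimes [9], and Oancea has solved them analytically [10]. First-order lensing in Schwarzschild is also treated in [11, 12].

In [10], an auxiliary observer is chosen so that the centroid follows a null geodesic. In our variables this choice is $u=w=0$, and it lies at a distance $\bar\lambda|K|$ from the centroid of the static observer. Result 1 shows that the Souriau–Saturnini dynamics selects this same centroid at leading order. The growing offset described by $\beta$ is thus, at first order, the shift between two definitions of the position.

For the spin Hall equations, the first-order content of (18) is implicit in [10], and we do not claim it as new there. The value of $\gamma$ depends only on the conservation of $\boldsymbol{\mathcal L}$, on the perihelion data and on the limiting geodesic. This explains the agreement with [6] that was noticed in [1]. What is new is the passage to exact solutions of (1), with error bounds valid out to the Fresnel length, together with Results 2 to 5.

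## 8 Final remarks

The Souriau–Saturnini equations do have birefringent solutions, at any field strength outside the photon sphere. These solutions are exceptional, since their transverse spin must be tuned with exponential precision. The untuned photon of section 4.2 covers a macroscopic distance in a few periods, so superluminal motion in this model is not confined to the scale of a wavelength. Even the tuned photon does not reach infinity. A prediction drawn from (1) in vacuum therefore needs an additional rule, which restricts the initial data to the slow manifold, and in Schwarzschild it applies only within the Fresnel length.

Our statements concern the model (1), not the Maxwell field. The constant $\delta$ is not explicit, and the estimates are not uniform as $b\to3\sqrt3\,M$. We have also left out the cosmological constant. This is harmless for $b=100$ km and a wavelength of 1 m, where $b^2/\bar\lambda\approx6\cdot10^{10}$ m. For visible light grazing the Sun, $b^2/\bar\lambda\approx5\cdot10^{24}$ m, and the range would have to be studied in the Kottler metric considered in [1].
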